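\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{lowerformal}{Theorem 2 (formal version)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Find}{\textnormal{\textsc{Find}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\spr}{sp}

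\title{Differential privacy from axioms, at the optimal price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc, Pires and Pitassi showed that every privacy measure obeying four axioms can be replaced by differential privacy (DP) at a polynomial cost in samples. We determine this cost up to logarithmic factors. Let $n$ be the original sample size, let $c<1$ be the composition exponent, let $p$ be the threshold in the scaling axiom, and put $r=\max\{np,n^{1/(1-c)}\}$. Over all domains, the optimal sample size is $nr^2$. The earlier bound was $n^2r^2/\beta^2$ at failure probability $\beta$. Over large domains, for $c\geq1/2$, the optimal sample size is $\max\{n^{1/(1-c)},n^2p^{2-1/c}\}$. For square-root composition this is $n^2$ whatever $p$ is, and R\'enyi DP of order two attains it.

We also find the range of composition rates for which the theory is meaningful. Any $o(\ell)$ rate for composing $\ell$ algorithms already implies DP, with a sample size independent of the domain. A rate $\ell^c$ with $c<1/2$ permits, on large domains, only tasks that can be solved without data.
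\end{abstract}

\section{Introduction}

Four axioms force differential privacy. Blanc, Pires and Pitassi \cite{BPP25} consider any measure of privacy that survives preprocessing, forbids reconstruction of the dataset, composes strongly, and improves linearly with the sample size. They prove that a statistical task solvable under such a measure is also solvable, with polynomially more data, under the standard definition.

\begin{definition}[Differential privacy, \cite{DMNS06,DKMMN06}]
An algorithm $\cM:X^n\to Y$ is $(\eps,\delta)$-DP if $\Pr[\cM(S)\in E]\leq e^{\eps}\Pr[\cM(S')\in E]+\delta$ for all events $E$ and all neighbors $S,S'$, that is, datasets differing in one entry.
\end{definition}

Their polynomial depends on two parameters of the measure. Composing $\ell$ algorithms multiplies the privacy level by about $\ell^c$, where $c<1$. Multiplying the sample size by $k$ divides the level by $k$, provided that $k$ is at least a polynomial threshold $p$. Set
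\begin{equation}\label{eq:rR}
r=\max\bigl\{np,\ n^{1/(1-c)}\bigr\},\qquad R=\max\bigl\{n^2p^{2-1/c},\ n^{1/(1-c)}\bigr\}.
\end{equation}
Theorem 1 of \cite{BPP25} turns a private algorithm with $n$ samples and failure probability $\beta$ into an $(\eps,\delta)$-DP algorithm with about $n^2r^2\log(1/\delta)/(\beta^2\eps)$ samples. On large domains, its proof replaces $n^2r^2/\beta^2$ by $r$. This leaves open how much an alternative definition can really gain.

\begin{question}
How many samples can a privacy measure save over DP while obeying the axioms? How much composition is needed to force DP at all?
\end{question}

Our first theorem is a cheaper conversion. Throughout, $\eps\in(0,1]$ and $\beta,\delta\in(0,1/2)$. Constants may depend on the privacy measure, and $\tO$ hides only powers of $\log(2n)$. The axioms and the notion of equivalence are those of \cite{BPP25}, recalled in Section~\ref{sec:framework}.

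\begin{theorem}[The axioms imply DP at lower cost]\label{thm:upper}
Let $\cP$ satisfy Axioms~\ref{ax:pre}--\ref{ax:scale}, and let $\cM:X^n\to Y$ be $\cP$-private. There is an $(\eps,\delta)$-DP algorithm that is $(\beta,O(\beta))$-equivalent to $\cM$ and uses $s\cdot\log(1/\beta\delta)/\eps$ samples, where
\begin{enumerate}
\item[(a)] $s=\tO(nr^2)$ on every domain $X$;
\item[(b)] $s=\tO(R)$ if $c\geq1/2$ and $|X|$ exceeds a threshold of size $\tO(r^2)$.
\end{enumerate}
\end{theorem}

In \cite{BPP25} the threshold $p$ may itself grow polynomially in $1/\beta$. We evaluate it at one fixed failure probability, so the entire dependence on $\beta$ is logarithmic. For $c\geq1/2$ we have $R\leq r$, with strict inequality exactly when $p>n^{c/(1-c)}$. At $c=1/2$ the threshold disappears from the bound, and $R=n^2$. Our second theorem shows that both bounds are optimal up to logarithmic factors.

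\begin{theorem}[Optimality, informal]\label{thm:lower}
For every $c\in(0,1)$ and every polynomial $p$, some measure obeying the axioms requires $\Omega(nr^2/\eps)$ samples in Theorem~\ref{thm:upper}(a). For $c\geq1/2$, some measure requires $\Omega(R/\eps)$ samples on all large domains. For $c=1/2$, one such measure is R\'enyi DP of order two.
\end{theorem}

The table compares the bounds, omitting $1/\eps$ and logarithms.
\begin{center}
\begin{tabular}{l|ccc}
 & \cite{BPP25} & Theorem~\ref{thm:upper} & Lower bound\\ \hline
All domains & $n^2r^2/\beta^2$ & $nr^2$ & $nr^2$\\
Large domains, $c\geq1/2$ & $r$ & $R$ & $R$\\
Large domains, $c=1/2$ & $\max\{np,n^2\}$ & $n^2$ & $n^2$
\end{tabular}
\end{center}

Our third theorem treats the rates outside the range $1/2\leq c<1$.

\begin{theorem}[The range of composition rates]\label{thm:range}
Let $\cP$ satisfy Axioms~\ref{ax:pre}, \ref{ax:blatant} and \ref{ax:scale}, and let $\cM:X^n\to Y$ be $\cP$-private.
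\begin{enumerate}
\item[(a)] If $\cP$ composes at any rate $g(\ell)=o(\ell)$, then the conclusion of Theorem~\ref{thm:upper} holds with an $s$ that depends only on $n$ and $\cP$.
\item[(b)] If $\cP$ satisfies Axiom~\ref{ax:comp} with $c<1/2$, and $|X|$ exceeds a fixed polynomial in $n$ and $1/\beta$, then some algorithm that ignores its input is $(\beta,O(\beta))$-equivalent to $\cM$.
\end{enumerate}
\end{theorem}

Both parts are sharp. Part (a) fails for $g(\ell)=\ell$ by the junta measure of \cite[Section 8.3]{BPP25}. Part (b) fails for $c=1/2$ by Theorem~\ref{thm:lower}.

\paragraph{Organization of Paper.} Section~\ref{sec:framework} recalls the framework, Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:discussion} discusses what remains open and the related work. Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper}, \ref{sec:lower} and \ref{sec:range} prove the three theorems in order.

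\section{The Framework}\label{sec:framework}

Apart from Definition~\ref{def:rate}, the notions in this section come from \cite{BPP25}. All domains and output spaces are finite.

A \emph{statistical task} specifies a family of distributions on $X$ and, for each member $\cD$, a set of valid outputs. An algorithm solves it with failure probability $\beta$ if, on i.i.d.\ samples from any member, its output is valid with probability at least $1-\beta$. We call $\cM'$ \emph{$(\beta,\beta')$-equivalent} to $\cM$ if it solves with failure probability $\beta'$ every task that $\cM$ solves with failure probability $\beta$.

A \emph{privacy measure} $\cP$ assigns a number $\cP(\cM)\geq0$ to every algorithm. The algorithm is \emph{$\cP$-private} if $\cP(\cM)\leq1$. The \emph{composition} of several algorithms runs them on one dataset with independent coins and reports all their outputs.

\begin{axiom}[Preprocessing]\label{ax:pre}
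The value $\cP(\cM)$ does not increase if we first reorder the input by a fixed permutation, or first apply a fixed map $\sigma:X\to X$ to every entry.
\end{axiom}

Call $\cM:X^n\to Y$ \emph{blatantly non-private} if the following holds for some $\cD$ with $\max_x\cD(x)\leq1/(100n^2)$. Given $\cM(S)$ for $S\sim\cD^n$, some adversary outputs $S'\in X^n$ with $\E|\{i:S_i\in S'\}|\geq0.9n$.

\begin{axiom}[No blatant non-privacy]\label{ax:blatant}
No $\cP$-private algorithm is blatantly non-private.
\end{axiom}

\begin{axiom}[Strong composition]\label{ax:comp}
There are $c\in(0,1)$ and a nondecreasing function $\Gamma(n)=O(\polylog(2n))$ such that the following holds. If $\ell$ algorithms on $X^n$ each have level at most $\eta$, and $\eta\ell^c\Gamma(n)\leq1$, then their composition is $\cP$-private.
\end{axiom}

\begin{axiom}[Linear scalability]\label{ax:scale}
There are an integer $\kappa\geq1$ and a polynomial $p(\cdot,\cdot)$ such that the following holds. For every $\cP$-private $\cM:X^n\to Y$, every $\beta\in(0,1)$ and every positive integer $k\geq p(n,1/\beta)$, some $\cA:X^{kn}\to Y$ with $\cP(\cA)\leq\kappa/k$ is $(\beta,\kappa\beta)$-equivalent to $\cM$.
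\end{axiom}

We put $K=20\kappa$. The number $p$ in \eqref{eq:rR} is $\max\{1,p(n,K)\}$. Theorem~\ref{thm:range}(a) uses the following relaxation of Axiom~\ref{ax:comp}.

\begin{definition}[Composition rate]\label{def:rate}
$\cP$ \emph{composes at rate $g$} if, whenever $\ell\geq n$, the composition of $\ell$ algorithms on $X^n$ of level at most $1/g(\ell)$ is $\cP$-private.
\end{definition}

Axiom~\ref{ax:comp} gives the rate $g(\ell)=\ell^c\Gamma(\ell)$.

\section{Technical Overview}\label{sec:overview}

\subsection{Overview of Theorem~\ref{thm:upper}: The axioms imply DP at lower cost}

We begin as \cite{BPP25} do. Scale $\cM$ to an algorithm $\cA$ on $m\approx r$ samples. Many randomly preprocessed copies of $\cA$ cannot reconstruct the dataset, so $\cA$ must be stable. The earlier proof then makes $\cA$ private, which costs at least $m$ samples.

Our algorithm never runs $\cA$. We use it only to prove that the subsampled version of $\cM$ has a weak stability property, which we call \emph{anchoring}. Draw a random distribution $w$ from the Dirichlet law with mean $\cD$ and concentration $\theta$. Nearly all of $w$ is described by about $\theta$ samples from $\cD$, even if $\theta\ll m$. Suppose that $\cA$ has variance at most $v$ under every product distribution. A spectral inequality then bounds its variance by $(1+m/\theta)v$ when $w$ is random as well. The reconstruction attack gives $mv=\tO(R)$, so $\theta\approx R$ suffices. Since $\cA$ is equivalent to $\cM$ on \emph{every} distribution, including $w$, this stability passes to $\cM$. A direct aggregation rule then turns anchoring into DP.

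On small domains Axiom~\ref{ax:blatant} is vacuous. There we delete a random number of copies of each element and subsample what is left. This costs about $n|X|$ samples.

\subsection{Overview of Theorem~\ref{thm:lower}: Optimality}

Under DP, finding an element in the support of a distribution on $N$ points takes $\Omega(N/\eps)$ samples. Under R\'enyi DP of order $1/c$, about $N^{1-c}$ samples suffice: output a random data point, or occasionally a uniform point. This accounts for the term $n^{1/(1-c)}$. For the term involving $p$, we declare more algorithms private and check that they can be scaled. On small domains we gain another factor of $n$ by making only about one sample in $n$ informative.

\subsection{Overview of Theorem~\ref{thm:range}: The range of composition rates}

The attack in \cite{BPP25} uses $O(m\log m)$ copies of $\cA$, which is too many for a rate such as $\ell/\log\log\ell$. We give an attack with $O(m)$ copies. It succeeds whenever one copy leaks $\log m$ bits with constant probability. If the leak is smaller, then subsampling from $O(m^2)$ points makes $\cA$ stable. For part (b), the quantity $mv$ tends to zero as $m$ grows when $c<1/2$. This forces the output law of $\cA$ to be almost independent of $\cD$.

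\section{Discussion and Related Work}\label{sec:discussion}

\paragraph{What remains open.} We do not determine the logarithmic factors in general. The formal version of Theorem~\ref{thm:lower} does show that the factor $\log(1/\beta\delta)/\eps$ in Theorem~\ref{thm:upper}(b) is necessary when $p\geq n^{c/(1-c)}$ and $\beta=\delta\leq(\eps/R)^2$. For rates $\ell^{1-o(1)}$, our bound in Theorem~\ref{thm:range}(a) is superpolynomial, and we do not claim that it is optimal. As in \cite{BPP25}, the conversion for large domains is not computationally efficient.

\paragraph{Related Work.} The closest work is \cite{BPP25}. Besides the framework, we take from it the attack by random preprocessing, the split according to domain size, and the use of support-finding tasks for separations. That paper also shows that R\'enyi DP \cite{M17} of order two obeys the axioms, using the subsampling bound of \cite{WBK19}.

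Conversions from distributional stability to DP appear in \cite{GKM21,BGH23,KKMV23}, and composition for such stability notions is studied in \cite{BBEGH26}. Our aggregation rule is an instance of subsample-and-aggregate \cite{NRS07}. It combines the geometric picture behind correlated sampling \cite{H07} with weights like those used in private selection \cite{BNS13,DVGM22}. Private sampling on finite domains is studied in \cite{RSSS21,CN24}, and the mixture mechanism in our R\'enyi example is analyzed under pure DP in \cite{TGSK25}. Lemma~\ref{lem:hard} is in the spirit of the lower bound of \cite{RSSS21}, and uses a form of the group privacy bound of \cite{KV18}.

The threshold decoder and the covering argument in Section~\ref{sec:linear} adapt classical arguments for multiple-access channels and channel resolvability; see \cite{Han03}. The spectrum used in Claim~\ref{clm:dirichlet} is that of the Dirichlet-multinomial Gibbs sampler, which is known \cite{KZ09}. We include its short derivation.

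\section{Preliminaries}\label{sec:prelim}

We identify $\cM(S)$ with its output distribution, and write $\cM[\cD]$ for the output distribution when $S\sim\cD^n$. For $s\geq n$, the algorithm $\cM^{(s)}:X^s\to Y$ runs $\cM$ on a uniformly random ordered tuple of $n$ distinct positions. Thus $\cM^{(s)}[\cD]=\cM[\cD]$. The symmetrization of $\cA:X^m\to Y$ is $\tA=\cA^{(m)}$.

For nonnegative vectors $U,V$ indexed by $Y$, let
\[
\Delta(U,V)=\sum_y\bigl(U(y)-V(y)\bigr)_+=\max_{E\subseteq Y}\bigl(U(E)-V(E)\bigr).
\]
This quantity is jointly convex, homogeneous, and nonincreasing in $V$. It obeys the triangle inequality. For distributions it equals $\dtv(U,V)$, which is at most $\|\sqrt U-\sqrt V\|_2$ by Cauchy--Schwarz.

\begin{definition}[Surrogate and safe algorithms]
Let $\cA:X^m\to Y$. It is a \emph{surrogate} for $\cM:X^n\to Y$ if $m\geq n$ and $\Delta(\cA[\cD],K\cM[\cD])\leq1/20$ for all $\cD$. It is \emph{$\ell$-safe} if no composition of $\ell$ copies of $\cA$, each preprocessed by a permutation and a map as in Axiom~\ref{ax:pre}, is blatantly non-private.
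\end{definition}

\begin{fact}\label{fact:surrogate}
Under Axiom~\ref{ax:scale}, a $\cP$-private $\cM:X^n\to Y$ has, for every integer $k\geq p$, a surrogate $\cA$ on $kn$ samples with $\cP(\cA)\leq\kappa/k$.
\end{fact}
\begin{proof}
Apply the axiom with $\beta=1/K$, and fix $\cD$ and $E$. If $\cM[\cD](E)>1/K$, then $\cA[\cD](E)\leq K\cM[\cD](E)$. Otherwise consider the task whose only distribution is $\cD$ and whose valid set is $Y\setminus E$. Equivalence gives $\cA[\cD](E)\leq\kappa/K=1/20$.
\end{proof}

For a random vector $V$, write $\Var V=\E\|V-\E V\|_2^2$. Given $\cA:X^m\to Y$, let $f_{\cA}(z)$ be the unit vector $\sqrt{\tA(z)}\in\mathbb{R}^Y$, and put
\[
v(\cA)=\sup_{\cD}\ \Var_{Z\sim\cD^m}f_{\cA}(Z).
\]

Finally, $\mathrm{Dir}(\theta\cD)$ denotes the Dirichlet law on distributions over the support of $\cD$, with parameters $\theta\cD(x)$.

\begin{fact}[Stick-breaking, \cite{S94}]\label{fact:stick}
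Let $x_1,x_2,\ldots\sim\cD$ and $u_1,u_2,\ldots\sim\mathrm{Beta}(1,\theta)$ be independent, and put $b_i=u_i\prod_{j<i}(1-u_j)$. The distribution $w(x)=\sum_{i:x_i=x}b_i$ has law $\mathrm{Dir}(\theta\cD)$.
\end{fact}

The first two moments of the Beta law give $\E\sum_ib_i^2=1/(\theta+1)$ and $\E\sum_{i>s}b_i=(\theta/(\theta+1))^s$.

\section{Proof of Theorem~\ref{thm:upper}: The axioms imply DP at lower cost}\label{sec:upper}

\begin{definition}[Anchoring]
$\cM$ is \emph{$s$-anchored} if for every $\cD$ there is a distribution $Q$ on $Y$ with
\[
\E_{T\sim\cD^s}\Delta\bigl(Q,K\cM^{(s)}(T)\bigr)\leq1/4.
\]
\end{definition}

The proof uses five lemmas. The first two construct DP algorithms. Each gives $(\beta,O(\beta))$-equivalence when we take $E$ to be the set of invalid outputs.

\begin{lemma}[Small domains]\label{lem:small}
For every $\cM:X^n\to Y$ there is an $(\eps,\delta)$-DP algorithm $\cM'$ on $O(n|X|\log(1/\delta)/\eps)$ samples with $\cM'[\cD](E)\leq e\cdot\cM[\cD](E)$ for all $\cD$ and $E$.
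\end{lemma}

\begin{lemma}[Anchoring implies DP]\label{lem:aggregate}
If $\cM$ is $s$-anchored, there is an $(\eps,\delta)$-DP algorithm $\cM'$ on $O(s\log(1/\beta\delta)/\eps)$ samples with $\cM'[\cD](E)\leq219K\cdot\cM[\cD](E)+\beta$ for all $\cD$ and $E$.
\end{lemma}

The other three establish anchoring.

\begin{lemma}[Linearly many copies]\label{lem:linear}
There is an absolute integer constant $C_0$ with the following property. If $m\geq C_0$, $|X|\geq100m^2$, and $\cM$ has a $C_0m$-safe surrogate on $m$ samples, then $\cM$ is $400Km^2$-anchored.
\end{lemma}

\begin{lemma}[Safety bounds the variance]\label{lem:variance}
If $|X|\geq100m^2$ and $\cA:X^m\to Y$ is $\ell$-safe, then $v(\cA)\leq m\ln(10^5m^3)/\ell$.
\end{lemma}

\begin{lemma}[Key lemma]\label{lem:key}
If $\cM:X^n\to Y$ has a surrogate $\cA$ on $m$ samples with $v(\cA)\leq1/1600$, then $\cM$ is $s$-anchored for some $s=O\bigl((n^2+m\,v(\cA))\log(2n)\bigr)$.
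\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Let $g$ be a rate at which $\cP$ composes. Choose the least integer $k$ with
\begin{equation}\label{eq:k}
k\geq\max\{p,C_0\}\qquad\text{and}\qquad\kappa\,g(C_0kn)\leq k,
\end{equation}
and put $m=kn$. The surrogate from Fact~\ref{fact:surrogate} has level at most $1/g(C_0m)$. By Axioms~\ref{ax:pre} and \ref{ax:blatant}, it is $C_0m$-safe. If $|X|\geq100m^2$, apply Lemmas~\ref{lem:linear} and \ref{lem:aggregate}. Otherwise apply Lemma~\ref{lem:small}. In both cases $s=O(nm^2)$ suffices. For $g(\ell)=\ell^c\Gamma(\ell)$ we have $k=\tO(p+n^{c/(1-c)})$, so $m=\tO(r)$.

(b) For an integer $k\geq p$, put $m=kn$ and $\ell=\lfloor(k/(\kappa\Gamma(m)))^{1/c}\rfloor$. By Axioms~\ref{ax:pre}--\ref{ax:comp}, the surrogate $\cA$ from Fact~\ref{fact:surrogate} is $\ell$-safe. When $\ell\geq1$ and $|X|\geq100m^2$, Lemma~\ref{lem:variance} gives
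\begin{equation}\label{eq:vk}
v(\cA)\leq v_k:=\frac{m\ln(10^5m^3)}{\ell}=O\bigl(nk^{1-1/c}\polylog(2kn)\bigr).
\end{equation}
Take the least $k\geq p$ with $\ell\geq1$ and $v_k\leq1/1600$. Then $k=\tO(p+n^{c/(1-c)})$, so the required domain size is $\tO(r^2)$. Since $2-1/c\geq0$, we have $n^2+mv_k=\tO(n^2k^{2-1/c})=\tO(R)$. Now apply Lemmas~\ref{lem:key} and \ref{lem:aggregate}.
\end{proof}

\subsection{The two private algorithms}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $L=\lceil(2/\eps)\ln(2/\delta)\rceil$ and $s=n+4nL|X|$. On input $T\in X^s$, let $N_x$ count the copies of $x$. Draw independent $\xi_x\in\{0,\ldots,2L\}$ with $\Pr[\xi_x=j]\propto e^{-\eps|j-L|/2}$. Form a dataset with $(N_x-\xi_x)_+$ copies of each $x$, and run $\cM$ on $n$ of its entries drawn without replacement.

Each endpoint of the noise range has probability at most $e^{-\eps L/2}\leq\delta/2$. So releasing one noisy count is $(\eps/2,\delta/2)$-DP. Neighbors differ in only two counts, and hence the algorithm is $(\eps,\delta)$-DP.

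The new dataset is $T$ with at most $2L|X|$ entries deleted. Whatever the noise is, the probability of an event therefore exceeds its probability under $\cM^{(s)}(T)$ by a factor of at most
\[
\prod_{i=0}^{n-1}\frac{s-i}{s-2L|X|-i}\leq(1+1/n)^n\leq e.
\]
Averaging over $T\sim\cD^s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aggregate}]
Set $\eta=\beta/(6K)$, $\delta_0=\eta\delta/3$, $\tau=(2/\eps)\ln(1+1/\delta_0)$ and $t=\lceil72\tau\rceil$. Define $\phi(i)=\min\{1,\delta_0(e^{\eps i/2}-1)\}$ for $i\geq0$. Then
\begin{equation}\label{eq:phi}
\phi(i+1)\leq e^{\eps/2}\phi(i)+\delta_0,\qquad\phi(i)\leq i/\tau,\qquad\phi(i)=1\text{ for }i\geq\tau.
\end{equation}
The middle inequality follows from convexity on $[0,\tau]$.

Split the input into blocks $T_1,\ldots,T_t$ of size $s$, and let $U_j=\cM^{(s)}(T_j)$. Give $Y\times(0,\infty)$ the product of counting and Lebesgue measure. Each region $G_j=\{(y,h):h\leq U_j(y)\}$ has measure one. Let $\nu(y,h)$ be the number of regions containing $(y,h)$. Fix $y_0\in Y$. The algorithm outputs $y$ with probability proportional to
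\[
W(y)=\eta\cdot\mathbf{1}[y=y_0]+\int_0^\infty\phi(\nu(y,h))\,dh.
\]

\emph{Privacy.} Changing an entry replaces one region. This raises $\nu$ by at most one, and only on a set of measure at most one. By \eqref{eq:phi}, the new weights satisfy $W'(E)\leq e^{\eps/2}W(E)+\delta_0$ for all $E$. The same holds with $W$ and $W'$ exchanged. As $W'(Y)\geq\eta$,
\[
\frac{W'(E)}{W'(Y)}\leq e^{\eps/2}\frac{W(E)}{W(Y)}\Bigl(e^{\eps/2}+\frac{\delta_0}{\eta}\Bigr)+\frac{\delta_0}{\eta}\leq e^{\eps}\frac{W(E)}{W(Y)}+\delta.
\]

\emph{Accuracy.} Fix $\cD$, and let $Q$ be given by anchoring. The variables $\Delta(Q,KU_j)$ are independent, lie in $[0,1]$, and have mean at most $1/4$. By Hoeffding's inequality, their average is at most $1/3$ except with probability $e^{-t/72}\leq\beta/2$.

Suppose that this is so. The region $G=\{(y,h):h\leq Q(y)/K\}$ has measure $1/K$, and
\[
\int_G(t-\nu)=\frac1K\sum_j\Delta(Q,KU_j)\leq\frac{t}{3K}.
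\]
Hence $\nu\geq t/2\geq\tau$ on a set of measure at least $1/(3K)$, which gives $W(Y)\geq1/(3K)$. On the other hand, \eqref{eq:phi} always gives $W(E)\leq\eta+\tau^{-1}\sum_jU_j(E)$. Since $t/\tau\leq73$,
\[
\cM'[\cD](E)\leq\beta/2+3K\,\E W(E)\leq\beta+219K\cdot\cM[\cD](E).\qedhere
\]
\end{proof}

\subsection{The first attack and the proof of Lemma~\ref{lem:linear}}\label{sec:linear}

Both of our attacks use the following experiment. Fix a distribution $\cD$ and a set $X_0\subseteq X$ of size $100m^2$. Draw maps $\sigma_1,\ldots,\sigma_\ell:X\to X$ whose values are all independent samples from $\cD$. Given a dataset $S\in X_0^m$ with distinct entries, a decoder sees the maps and the outputs $y_j\sim\tA(\sigma_j(S))$. The pairs $(\sigma_j(S),y_j)$ are independent copies of $(Z,y)$, where $Z\sim\cD^m$ and $y\sim\tA(Z)$.

\begin{fact}\label{fact:attack}
Suppose that for every such $S$, with probability at least $0.99$, the decoder outputs an $m$-tuple containing at least $0.95m$ entries of $S$. Then $\cA$ is not $\ell$-safe.
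\end{fact}
\begin{proof}
A uniform $S\in X_0^m$ has distinct entries with probability at least $0.995$. So the decoder recovers more than $0.9m$ entries in expectation. By averaging, this remains true for some fixed choice of the maps and of the permutations used by $\tA$.
\end{proof}

\begin{claim}\label{clm:density}
If $m\geq C_0$, $|X|\geq100m^2$ and $\cA:X^m\to Y$ is $C_0m$-safe, then for every $\cD$,
\[
\Pr\bigl[\tA(Z)(y)>m\cdot\cA[\cD](y)\bigr]\leq1/20.
\]
\end{claim}
\begin{proof}
Suppose that the bound fails for $\cD$. For $I\subseteq[m]$, let $a_I(z,y)$ be the average of $\tA(z)(y)$ when the entries of $z$ in $I$ are resampled from $\cD$. Put
\[
L_I=\ln\frac{a_\varnothing(Z,y)}{a_I(Z,y)},\qquad u=\frac{\ln m}{120}.
\]
Each $L_I$ is finite almost surely, and our supposition reads $\Pr[L_{[m]}>120u]>1/20$. Taking $C_0$ large makes $u$ as large as we need.

\emph{Step 1: every large set of positions leaks.} For disjoint $I,J$, and for $B\subseteq I$,
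\begin{equation}\label{eq:exp}
\E e^{L_{I\cup J}-L_I-L_J}\leq1,\qquad\E e^{L_B-L_I}\leq1.
\end{equation}
Indeed, with the convention $0/0=0$, the first expectation is at most $\sum_y\E_Z[a_Ia_J/a_{I\cup J}]$. Given the entries outside $I\cup J$, the factors $a_I$ and $a_J$ are independent, and each has mean $a_{I\cup J}$. So the sum is one. The second expectation is at most $\sum_y\E_Z[a_\varnothing a_I/a_B]$. Averaging first over the entries in $B$ bounds this by $\sum_y\E_Za_I=1$.

Partition $[m]$ into $40$ blocks of size at most $m/20$. Apply the first inequality in \eqref{eq:exp} and Markov's inequality as the blocks are joined one at a time. Except with probability $40e^{-u}$, we get $L_{[m]}\leq40u+\sum_BL_B$, where $B$ ranges over the blocks. So some block has $\Pr[L_B>2u]\geq1/800-e^{-u}$. By symmetry, the law of $L_B$ depends only on $|B|$. The second inequality in \eqref{eq:exp} now shows that every $I$ with $|I|\geq m/20$ has
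\[
\Pr[L_I>u]\geq1/800-2e^{-u}\geq1/1000.
\]
For $u\geq1$ and all real $x$ we have $e^{-x/u}\leq1-\frac12\mathbf{1}[x>u]+e^{-x}/u$. Also $\E e^{-L_I}\leq1$, by \eqref{eq:exp} with $B=\varnothing$. Therefore
\begin{equation}\label{eq:mgf}
\E e^{-L_I/u}\leq1-1/2000+1/u\leq e^{-1/4000}.
\end{equation}

\emph{Step 2: decoding.} Let $\ell=C_0m$ and $\Lambda=(400m^2)^m$. A tuple $S'\in X_0^m$ with distinct entries \emph{passes} if, for every $I$ with $|I|\geq m/20$,
\begin{equation}\label{eq:test}
\prod_{j\leq\ell}a_\varnothing(\sigma_j(S'),y_j)>\Lambda\prod_{j\leq\ell}a_I(\sigma_j(S'),y_j).
\end{equation}
The decoder outputs any passing tuple. We have $(\ln\Lambda)/u\leq360m$. By \eqref{eq:mgf} and Markov's inequality, the true dataset violates \eqref{eq:test} for a given $I$ with probability at most $e^{360m-\ell/4000}\leq4^{-m}$. So it passes except with probability $2^{-m}$.

Now fix a candidate $S'$ for which $I=\{i:S'_i\notin S\}$ has size at least $m/20$. Condition on all the $\sigma_j(S)$ and $y_j$. The values $\sigma_j(S'_i)$ with $i\in I$ are still independent samples from $\cD$. Thus the product on the right of \eqref{eq:test} is the conditional mean of the product on the left, and $S'$ passes with probability at most $1/\Lambda$. The probability that any such $S'$ passes is at most $(100m^2)^m/\Lambda=4^{-m}$. By Fact~\ref{fact:attack}, $\cA$ is not $\ell$-safe, a contradiction.
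\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\cA$ be the surrogate. Fix $\cD$, and put $Q=\cA[\cD]$, $t=400m$ and $s=400Km^2$. Let $b(z)(y)$ equal $\tA(z)(y)$ when this is at most $mQ(y)$, and zero otherwise. Claim~\ref{clm:density} gives $\Delta(Q,\E b(Z))\leq1/20$. Also $\Var b(Z)(y)\leq mQ(y)^2$. So for independent $Z^1,\ldots,Z^t\sim\cD^m$,
\[
\E\Delta\Bigl(Q,\frac1t\sum_j\tA(Z^j)\Bigr)\leq\frac1{20}+\sum_yQ(y)\sqrt{m/t}=\frac1{10}.
\]
Take the $Z^j$ to be disjoint blocks of a random reordering of $T\sim\cD^s$. Given $T$, the mean of each $\tA(Z^j)$ is $\cA^{(s)}(T)$. By convexity, $\E\Delta(Q,\cA^{(s)}(T))\leq1/10$.

Let $w$ be the empirical distribution of $T$. Comparing sampling with and without replacement gives $\dtv(\cA^{(s)}(T),\cA[w])\leq m^2/s$ and $\dtv(\cM[w],\cM^{(s)}(T))\leq n^2/s$. The surrogate property at $w$ and the triangle inequality now give
\[
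\E\Delta\bigl(Q,K\cM^{(s)}(T)\bigr)\leq\frac1{10}+\frac{m^2}{s}+\frac1{20}+\frac{Kn^2}{s}<\frac14.\qedhere
\]
\end{proof}

\subsection{The second attack and the proof of Lemma~\ref{lem:variance}}

\begin{proof}
Fix $\cD$, and write $f=f_{\cA}$ and $v=\Var f(Z)$, so that $\|\E f(Z)\|_2^2=1-v$. Let $f=\sum_{J\subseteq[m]}f_J$ be the orthogonal (Hoeffding) decomposition of $f$ under $\cD^m$. Then
\[
\Var\E[f(Z)\mid Z_I]=\sum_{\varnothing\neq J\subseteq I}\E\|f_J\|_2^2.
\]
By symmetry this depends only on $|I|$. A random $I$ of a given size contains a fixed nonempty $J$ with probability at most $|I|/m$. So the sum is at most $v|I|/m$. If $Z'$ is obtained from $Z$ by resampling $d$ entries, it follows that
\begin{equation}\label{eq:affinity}
\E\langle f(Z),f(Z')\rangle\leq1-v+v(m-d)/m=1-dv/m.
\end{equation}

In the experiment of Section~\ref{sec:linear}, let the decoder output an $m$-element set $S'\subseteq X_0$ maximizing $\prod_j\tA(\sigma_j(S'))(y_j)$. Suppose $S'$ has $d$ elements outside $S$. After aligning the common elements, $(\sigma_j(S),\sigma_j(S'))$ has the law of $(Z,Z')$. Apply Markov's inequality to the square root of the likelihood ratio. By \eqref{eq:affinity}, $S'$ is at least as likely as $S$ with probability at most $e^{-\ell dv/m}$.

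There are at most $(100m^3)^d$ such sets. If $v>m\ln(10^5m^3)/\ell$, the decoder therefore errs with probability at most $\sum_{d\geq1}1000^{-d}<0.01$. By Fact~\ref{fact:attack}, this contradicts safety.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:key}}

\begin{claim}\label{clm:dirichlet}
Draw $w\sim\mathrm{Dir}(\theta\cD)$ and then $Z\sim w^m$. For every vector-valued $f$,
\[
\Var f(Z)\leq(1+m/\theta)\,\E\Var\bigl(f(Z)\mid w\bigr).
\]
\end{claim}
\begin{proof}
Working one coordinate at a time, we may assume that $f$ is real with mean zero. Let $N_x$ count the copies of $x$ in $Z$. Given $Z$, draw an independent $w'$ from the conditional law of $w$, which is Dirichlet with parameters $\theta\cD(x)+N_x$. The pair $(w,w')$ is exchangeable. So the operator $\cK F(w)=\E[F(w')\mid w]$ is self-adjoint on $L^2(\mathrm{Dir}(\theta\cD))$.

Write $x^{\overline j}$ and $x^{\underline j}$ for rising and falling factorials. For a monomial $w^a=\prod_xw(x)^{a_x}$ of degree $j$, the Dirichlet and multinomial moment formulas read
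\[
\E[(w')^a\mid Z]=\frac{\prod_x(\theta\cD(x)+N_x)^{\overline{a_x}}}{(\theta+m)^{\overline j}},\qquad\E\Bigl[\prod_xN_x^{\underline{a_x}}\Bigm|w\Bigr]=m^{\underline j}\,w^a.
\]
Expanding the numerator in falling factorials shows that $\cK w^a$ is $\lambda_jw^a$ plus terms of lower degree, where $\lambda_j=m^{\underline j}/(\theta+m)^{\overline j}$. Let $V_j$ be the space of polynomial functions of degree at most $j$. Then $\cK$ preserves each $V_j$, and $(\cK-\lambda_j)V_j\subseteq V_{j-1}$. Being self-adjoint, $\cK$ acts as $\lambda_j$ on $V_j\cap V_{j-1}^\perp$. For $1\leq j\leq m$ we have $0\leq\lambda_j\leq\lambda_1=m/(\theta+m)$.

The function $F(w)=\E[f(Z)\mid w]$ lies in $V_m$ and has mean zero. By Cauchy--Schwarz,
\[
\|F\|^2=\E\bigl[f(Z)\,\E[F(w)\mid Z]\bigr]\leq\|f\|\,\langle F,\cK F\rangle^{1/2}\leq\sqrt{\lambda_1}\,\|f\|\,\|F\|.
\]
Hence $\E\Var(f\mid w)=\|f\|^2-\|F\|^2\geq(1-\lambda_1)\|f\|^2$, as claimed.
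\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\theta=1600\,m\,v(\cA)+10Kn^2$ and $s=\lceil(\theta+1)\ln(20Kn)\rceil$. Fix $\cD$, draw $w\sim\mathrm{Dir}(\theta\cD)$ and $Z\sim w^m$, and let $Q=\E\cA[w]$. Claim~\ref{clm:dirichlet} gives $\Var f_{\cA}(Z)\leq(1+m/\theta)v(\cA)\leq1/800$. Let $Z'$ be a copy of $Z$ that is independent of $(w,Z)$. By convexity,
\[
\E\dtv(Q,\cA[w])\leq\E\dtv\bigl(\tA(Z'),\tA(Z)\bigr)\leq\sqrt{2\Var f_{\cA}(Z)}\leq1/20.
\]
The surrogate property at $w$ then gives $\E\Delta(Q,K\cM[w])\leq1/10$.

Represent $w$ as in Fact~\ref{fact:stick}, and let $T=(x_1,\ldots,x_s)\sim\cD^s$. To sample from $\cM[w]$, one can draw $n$ independent indices with probabilities $b_i$ and run $\cM$ on the corresponding points. Keep only the terms in which the indices are distinct and at most $s$:
\[
G=\sum_{\substack{i_1,\ldots,i_n\leq s\\ \text{distinct}}}b_{i_1}\cdots b_{i_n}\,\cM(x_{i_1},\ldots,x_{i_n}).
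\]
The expected mass of the discarded terms is at most
\[
\binom n2\frac1{\theta+1}+n\Bigl(\frac{\theta}{\theta+1}\Bigr)^s\leq\frac1{10K}.
\]
Therefore $\E\Delta(Q,KG)\leq1/5$.

Permuting $x_1,\ldots,x_s$ while keeping the weights fixed does not change the law of $G$. The average of $G$ over all these permutations is $G(Y)\cdot\cM^{(s)}(T)$, and $G(Y)\leq1$. Convexity and monotonicity of $\Delta$ give $\E\Delta(Q,K\cM^{(s)}(T))\leq1/5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: Optimality}\label{sec:lower}

\begin{lowerformal}
Fix $c\in(0,1)$ and a polynomial $p(n)\geq1$, and define $r,R$ by \eqref{eq:rR} with $p=p(n)$. For each item below, there is a measure $\cP$ obeying Axioms~\ref{ax:pre}--\ref{ax:scale}, with exponent $c$ and scaling polynomial $p(n)/\beta$, such that the item holds for every fixed $\beta\in(0,1/4)$ and all large $n$.
\begin{enumerate}
\item[(a)] Let $3\leq|X|\leq a_cr^2$, where $a_c>0$ depends only on $c$. Some $\cP$-private algorithm on $X^n$ solves a task with failure probability $\beta$, whereas every $(\eps,\eps/(2|X|))$-DP algorithm solving it with failure probability $1/4$ needs $\Omega(n|X|/(\eps\log(1/\beta)))$ samples.
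\item[(b)] Let $c\geq1/2$ and $|X|>R$. The same holds for $(\eps,\eps/(2R))$-DP, with the bound $\Omega(\beta R/\eps)$.
\item[(c)] In (b), suppose also that $p(n)\geq n^{c/(1-c)}$. Then the $\cP$-private algorithm can be chosen never to fail. For $\delta\leq\eps/(2R)$, every $(\eps,\delta)$-DP algorithm with failure probability $\gamma\leq1/4$ needs $\Omega\bigl(\frac R\eps\log\frac1{\gamma+R\delta/\eps}\bigr)$ samples.
\end{enumerate}
\end{lowerformal}

Since $\beta$ can be any small constant, these bounds apply whatever constant is allowed in $(\beta,O(\beta))$-equivalence.

\subsection{A hard task and two tools}

Let $X$ contain a symbol $0$ and the set $V=[d]\times\{0,1\}$, and let $q\in(0,1]$. For $z\in\{0,1\}^d$, let $\cD_z$ put mass $q/d$ on each point $(i,z_i)$ and mass $1-q$ on $0$. The task $\Find(d,q)$ is to output one of the points $(i,z_i)$, given samples from $\cD_z$.

\begin{lemma}\label{lem:hard}
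An $(\eps,\delta)$-DP algorithm $\cM'$ that solves $\Find(d,q)$ with failure probability $\gamma$ uses
\[
m\geq\frac{d}{2q\eps}\ln\frac{1-\gamma}{\gamma+d\delta/(2\eps)}
\]
samples. This is $\Omega(d/(q\eps))$ when $\gamma\leq1/4$ and $\delta\leq\eps/(4d)$.
\end{lemma}
\begin{proof}
Suppose the entries are independent, and an output event has probability $\rho$. Fix one entry to each possible value in turn. By privacy, the resulting probabilities lie in an interval of length at most $(e^\eps-1)\rho+\delta\leq2\eps\rho+\delta$. So changing the law of that entry by $q/d$ in total variation multiplies $\rho+\delta/(2\eps)$ by at most $1+2q\eps/d$. Let $z^i$ be $z$ with bit $i$ flipped. Changing all $m$ entries gives
\[
\cM'[\cD_z](i,z_i)\leq e^{2q\eps m/d}\Bigl(\cM'[\cD_{z^i}](i,z_i)+\frac{\delta}{2\eps}\Bigr).
\]
Sum over $i$ and average over $z$. The point $(i,z_i)$ is invalid for $\cD_{z^i}$, so we obtain $1-\gamma\leq e^{2q\eps m/d}(\gamma+d\delta/(2\eps))$.
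\end{proof}

Call a deterministic algorithm on $X^m$ \emph{$j$-sparse} if its output is a function of a tuple of positions $I(S)\in[m]^j$ and the entries in those positions. The map $I$ is arbitrary. Let $\spr(\cM)$ be the least $j$ such that $\cM$ is a mixture of $j$-sparse algorithms. This quantity is subadditive under composition. It does not increase under preprocessing, or under \emph{padding} the input with entries that are ignored.

\begin{claim}\label{clm:sparse}
If $\cM:X^m\to Y$ has $\spr(\cM)\leq m/10$, then it is not blatantly non-private.
\end{claim}
\begin{proof}
Fix the coins of $\cM$ and of the adversary. For each fixed $I$, consider the guess that the adversary would make from $(I,S_I)$. Given $S_I$, the other entries fall in this guess independently, each with probability at most $1/(100m)$. The probability that at least $0.7m$ of them do so, for some $I$, is at most $m^{m/10}2^m(100m)^{-0.7m}\leq0.08$. The expected number of recovered entries is thus at most $0.88m$.
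\end{proof}

\begin{claim}[Enlarging a measure]\label{clm:enlarge}
Let $\cP$ obey the axioms with $\Gamma=1$ and scaling polynomial $1$. Let $\cG$ be a class of algorithms that is closed under preprocessing and has no blatantly non-private member. Suppose that its members satisfy the conclusion of Axiom~\ref{ax:scale} for $\cP$, with a uniform constant, whenever $k\geq p(n)/\beta$. Set $\cP'=\min\{\cP,1\}$ on $\cG$ and $\cP'=\cP$ elsewhere. Then $\cP'$ obeys the axioms with the same $c$, with $\Gamma=2$, and with scaling polynomial $p(n)/\beta$.
\end{claim}
\begin{proof}
Axioms~\ref{ax:pre}, \ref{ax:blatant} and \ref{ax:scale} follow from the hypotheses and from $\cP'\leq\cP$. With $\Gamma=2$, Axiom~\ref{ax:comp} only composes algorithms of level at most $1/2$, on which $\cP'$ and $\cP$ agree.
\end{proof}

\subsection{Small domains: proof of (a)}

For an algorithm $\cM$ on $X^m$, put $\mu=\sqrt{|X|}/10$ and
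\[
\cP(\cM)=\begin{cases}10\,\spr(\cM)^c\,\mu^{1-c}/m&\text{if }m\leq\mu,\\0&\text{if }m>\mu.\end{cases}
\]
The properties of $\spr$ give Axiom~\ref{ax:pre}, Axiom~\ref{ax:comp} with $\Gamma=1$, and Axiom~\ref{ax:scale} for all $k\geq1$ by padding. For Axiom~\ref{ax:blatant} there are two cases. If $m>\mu$, no distribution on $X$ has all its masses at most $1/(100m^2)$. If $m\leq\mu$, then $\cP(\cM)\leq1$ implies $\spr(\cM)\leq m/10$, and Claim~\ref{clm:sparse} applies.

Enlarge $\cP$ by the class of algorithms with $\spr(\cM)\leq m/10$ and $m\,p(m)>\mu$. Claim~\ref{clm:enlarge} applies, because padding these by any $k\geq p(m)$ gives level zero.

Let $\cM:X^n\to X$ output its first nonzero entry, or $0$ if there is none. It is $1$-sparse. For $n\geq10$ it is therefore private under the enlarged measure if $\mu\leq(n/10)^{1/(1-c)}$ or $\mu<n\,p(n)$. One of these holds when $|X|\leq a_cr^2$, for a suitable $a_c$. Take $d=\lfloor(|X|-1)/2\rfloor$ and $q=\ln(1/\beta)/n$. Then $\cM$ solves $\Find(d,q)$ with failure probability $(1-q)^n\leq\beta$, and Lemma~\ref{lem:hard} gives the bound. \qed

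\subsection{Large domains: proof of (b) and (c)}

For $\alpha\in(1,2]$, let $H_\alpha(U,U')=\sum_yU(y)^\alpha U'(y)^{1-\alpha}$. This function is jointly convex, and it is multiplicative over product distributions. The R\'enyi DP parameter $\eps_\alpha(\cM)$ is the maximum of $(\alpha-1)^{-1}\ln H_\alpha(\cM(S),\cM(S'))$ over neighbors $S,S'$. Integrating $|t^{\alpha-1}-1|\leq|t-1|^{\alpha-1}$ gives $x^\alpha\leq1+\alpha(x-1)+|x-1|^\alpha$ for $x\geq0$. Hence
\begin{equation}\label{eq:H}
H_\alpha(U,U')\leq1+\sum_y\frac{|U(y)-U'(y)|^\alpha}{U'(y)^{\alpha-1}}.
\end{equation}

\begin{lemma}\label{lem:renyi}
If $1/c\leq\alpha\leq2$, then $\cP_\alpha=\min\{2,\eps_\alpha^{\,c}\}$ obeys the axioms with exponent $c$, with $\Gamma=1$, and with scaling polynomial $1$.
\end{lemma}
\begin{proof}
Preprocessing maps neighbors to equal or neighboring datasets, and $\eps_\alpha$ is subadditive under composition. This gives Axioms~\ref{ax:pre} and \ref{ax:comp}. Now let $\cM:X^n\to Y$ have $\eps_\alpha(\cM)\leq1$.

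For Axiom~\ref{ax:blatant}, let $S^i$ be $S$ with entry $i$ resampled. R\'enyi divergence of order $\alpha$ bounds KL divergence, so the KL divergence of $(S_i,\cM(S))$ from $(S_i,\cM(S^i))$ is at most one. Under the second law, the adversary's guess contains $S_i$ with probability at most $1/100$. The probability $\rho$ of this event under the first law thus satisfies $\rho\ln100-\ln2\leq1$. So $\rho<0.4$.

For Axiom~\ref{ax:scale}, the case $k=1$ is trivial. For $k\geq2$ take $\cM^{(kn)}$, and let $U,U'$ be its output laws on two neighbors. Condition on whether the differing position is selected. This gives $U=(1-\frac1k)P_0+\frac1kP_1$ and $U'=(1-\frac1k)P_0+\frac1kP_1'$. Replacing that position by a random unselected one couples the subsamples behind $P_1$ and $P_0$ so that they differ in at most one entry. By joint convexity, $H_\alpha(P_1,P_0)\leq e^{\alpha-1}\leq e$, and likewise for $P_1'$. Since $U'\geq P_0/2$, inequality \eqref{eq:H} gives
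\[
H_\alpha(U,U')\leq1+2k^{-\alpha}\bigl(H_\alpha(P_1,P_0)+H_\alpha(P_1',P_0)\bigr)\leq1+4ek^{-\alpha}.
\]
Thus $\cP_\alpha(\cM^{(kn)})=O(k^{-\alpha c})=O(1/k)$.
\end{proof}

Since $p$ is a polynomial, one of the following two cases holds for all large $n$. In both, $h_0:X\to V$ denotes a map that fixes $V$ pointwise.

\paragraph{Case 1: $p(n)<n^{c/(1-c)}$.} Here $R=n^{1/(1-c)}$. Take $\cP_\alpha$ with $\alpha=1/c$. With probability $\beta$, let $\cM(S)$ be uniform on $V$. Otherwise let it be $h_0(S_i)$ for a uniform $i\in[n]$. This solves $\Find(d,1)$ with failure probability $\beta$. Every point of $V$ has probability at least $\beta/(2d)$. Changing an entry alters at most two probabilities, each by at most $1/n$. By \eqref{eq:H},
\[
\eps_\alpha(\cM)\leq\frac{2}{\alpha-1}\,n^{-\alpha}(2d/\beta)^{\alpha-1}.
\]
As $\alpha/(\alpha-1)=1/(1-c)$, this is at most one for some $d=\Theta(\beta n^{1/(1-c)})$ with $d\leq R/2$. Lemma~\ref{lem:hard} proves (b). When $c=1/2$ we have $R=n^2$ for every $p$, so this example, with $\alpha=2$, applies for every $p$.

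\paragraph{Case 2: $p(n)\geq n^{c/(1-c)}$.} Here $R=n^2p(n)^{2-1/c}\leq n\,p(n)$. Let $\cG$ consist of the algorithms $S\mapsto h(S_i)$ on $n$ samples, where $n\geq10$ satisfies the case assumption and $h$ takes at most $R$ values. This class is closed under preprocessing, and Claim~\ref{clm:sparse} applies to its members. To enlarge $\cP_2$ by $\cG$, we must show that they can be scaled.

Let $\cM\in\cG$, and suppose that $h$ takes $N$ values. Given $\beta\in(0,1)$ and $k\geq p(n)/\beta$, put $m=kn$ and $t=m/N\geq1/\beta$. Define $\psi(j)=(j+1)^2/(j+t)$ for $j\geq0$. This function is convex, its slope lies in $[0,1]$, and
\begin{equation}\label{eq:psi}
\frac{(\psi(j+1)-\psi(j))^2}{\psi(j)}\leq\Bigl(\frac{2j+3}{j+t}\Bigr)^2\frac{j+t}{(j+1)^2}\leq\frac9t.
\end{equation}
On $S\in X^m$, let $\cA$ output each value $y$ of $h$ with probability proportional to $W(y)=\psi(|\{i:h(S_i)=y\}|)$. By convexity, $W(Y)\geq N\psi(t)\geq m/2$. Since $\psi(j)\leq j+1/t$,
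\[
\cA[\cD](E)\leq2\cM[\cD](E)+2/t^2.
\]
So $\cA$ is $(\beta,4\beta)$-equivalent to $\cM$.

Let $W,W'$ be the weights on two neighbors, and let $U,U'$ be their normalizations. At most two weights differ, and $W'(Y)\leq W(Y)+1\leq2W(Y)$. By \eqref{eq:psi},
\[
H_2(U,U')-1=\frac{W'(Y)^2}{W(Y)^2}\Var_{y\sim U'}\frac{W(y)}{W'(y)}\leq\frac{W'(Y)}{W(Y)^2}\sum_y\frac{(W(y)-W'(y))^2}{W'(y)}\leq\frac{72}{mt}.
\]
Finally, $1/(mt)=N/m^2\leq p(n)^{2-1/c}/k^2\leq k^{-1/c}$. Hence $\cP_2(\cA)\leq72/k$, and Claim~\ref{clm:enlarge} applies.

Take $d=\lfloor R/2\rfloor$. The algorithm $S\mapsto h_0(S_1)$ belongs to $\cG$ and never fails on $\Find(d,1)$. Lemma~\ref{lem:hard} proves (c), and with it (b). \qed

\section{Proof of Theorem~\ref{thm:range}: The range of composition rates}\label{sec:range}

\begin{proof}[Proof of (a)]
If $g(\ell)=o(\ell)$, then \eqref{eq:k} has a solution $k$, and the least one depends only on $n$ and $\cP$. The proof of Theorem~\ref{thm:upper}(a) used composition only through the rate $g$. It gives $s=O(n(kn)^2)$.
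\end{proof}

\begin{proof}[Proof of (b)]
Apply Axiom~\ref{ax:scale} with the given $\beta$ and with $k\geq p(n,1/\beta)$. This gives a $(\beta,\kappa\beta)$-equivalent algorithm $\cA$ on $m=kn$ samples with $\cP(\cA)\leq\kappa/k$. The derivation of \eqref{eq:vk} applies to $\cA$ for every $c\in(0,1)$. For large $k$ and $|X|\geq100m^2$, it yields
\[
m\,v(\cA)=O\bigl(n^2k^{2-1/c}\polylog(2kn)\bigr).
\]
Since $2-1/c<0$, some $k=\poly(n,1/\beta)$ makes this at most $\beta^2/16$.

Fix distributions $\cD_0,\cD_1$ and an event $E$. We interpolate between the two distributions, as in the lower bound for the coin problem in \cite{ILPS22}. For $t\in[0,1]$, draw independent bits $B_1,\ldots,B_m$ with mean $t$, and then draw $Z_i\sim\cD_{B_i}$. The entries of $Z$ are i.i.d. So the function $a(Z)=\tA(Z)(E)$ satisfies
\[
\Var a(Z)=\tfrac12\E(a(Z)-a(Z'))^2\leq\tfrac12\E\|f_{\cA}(Z)-f_{\cA}(Z')\|_2^2\leq v(\cA),
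\]
where $Z'$ is an independent copy of $Z$. Differentiating the law of the bits gives, for $0<t<1$,
\[
\Bigl|\frac{d}{dt}\E a(Z)\Bigr|=\frac{|\mathrm{Cov}(a(Z),\sum_iB_i)|}{t(1-t)}\leq\sqrt{\frac{m\,v(\cA)}{t(1-t)}}.
\]
Since $\int_0^1dt/\sqrt{t(1-t)}<4$, we conclude that $\dtv(\cA[\cD_0],\cA[\cD_1])\leq\beta$. Now fix any $\cD_0$. The algorithm that ignores its input and samples from $\cA[\cD_0]$ is $(\beta,(\kappa+1)\beta)$-equivalent to $\cM$.
\end{proof}

\end{document}
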